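\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\ls}{\log^{\star}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Vor}{\mathrm{Vor}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newenvironment{proof}{\noindent{\bf Proof:} }{\hfill$\diamondsuit$\medskip}

\begin{document}

\title{ONE COUNT OF CONFLICTS YIELDS THE $O(n\ls n)$ BOUND
       FOR ACCELERATED INCREMENTAL ALGORITHMS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Devillers proved that a randomized incremental construction can be run in
$O(n\ls n)$ expected time if random samples have linear complexity and their
conflict graphs can be computed in $O(n)$ expected time. We prove this by one
short count, which does not use the first hypothesis and needs no random
sampling theorem. The two main applications, the skeleton of a simple polygon
and the Delaunay triangulation of points with a given euclidean minimum
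spanning tree, then follow from one common argument.
\end{abstract}

\section{Introduction}

A randomized incremental algorithm spends most of its time finding the part of
the current structure that a new object destroys. The {\em conflict graph} of
Clarkson and Shor~\cite{CS} keeps this information ready for all future
objects. The {\em influence graph} of Boissonnat et al.~\cite{BDSTY} recovers
it on demand from the history of the construction. Either one typically leads
to $O(n\log n)$ expected time.

When the objects are linked together, as the sides of a polygon are, one can
do better. Expected time $O(n\ls n)$ for polygon triangulation was reached by
Clarkson, Tarjan and Van Wyk~\cite{CTV}, and more simply by Clarkson, Cole and
Tarjan~\cite{CCT} and by Seidel~\cite{Sei}.\footnote{Here $\log$ is in base 2,
$\log^{(i)}$ is its $i$th iterate, and
$\ls n=\min\{i:\log^{(i)}n\le1\}$.}
Devillers~\cite[Theorem~6]{Dev} turned Seidel's method into a general theorem,
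which is our subject. It has two hypotheses: a random sample of size $r$ has
$O(r)$ empty regions on average, and the conflict graph of a random sample can
be computed directly in $O(n)$ expected time. His applications are now
solvable in linear time by methods specific to each~\cite{Cha,DI,CSW,CW}, but
these methods do not give the general theorem. The technique remains in use,
for instance in the work of Cabello, Chan and Giannopoulos~\cite{CCG}.

The general analyses known to us start from the number of empty regions and
must convert it into a bound on conflicts. Devillers expresses the search cost
through the regions with exactly one conflict, and bounds these by the
sampling theorem of~\cite{CS}. For ordinary incremental constructions,
Clarkson, Mehlhorn and Seidel~\cite{CMS} compare the histories of two
insertion orders, and the textbook proof~\cite[Chapter~9]{BCKO} relates
destroyed regions to created ones and rearranges the resulting sum.

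We observe that for accelerated algorithms this conversion can be skipped.
{\em A graph that can be written down in linear time has linear size}, so the
second hypothesis already bounds the conflict graph at every stage. Each step
of the algorithm can be charged to an edge of one of these graphs, and the
probability that a given edge is charged is a product of two fractions. That
is the entire analysis. The omitted work does not come back in the
applications, where Euler's formula bounds the conflict graph.

The algorithm and its schedule are those of Seidel and Devillers. The first of
our two fractions comes from the usual backwards analysis~\cite{Back}, as
in~\cite[Lemma~3]{Dev}. Our contribution is the shorter route, and with it the
removal of the first hypothesis from the theorem.

\section{Conflict and Influence Graphs}

\subsection{Objects and Regions}

We work in the setting of~\cite{Dev}. The input is a set $\cS$ of $n\ge2$
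{\em objects}. Each {\em region} $F$ is defined by a set $D(F)$ of at most $b$
objects, where $b$ is a constant, and is {\em in conflict} with certain other
objects. It is an {\em empty region} of $R\subseteq\cS$ if $D(F)\subseteq R$
and no object of $R$ conflicts with $F$. We want the empty regions of $\cS$.

The objects are inserted in a uniformly random order $x_1,\dots,x_n$, and
$\cS_j=\{x_1,\dots,x_j\}$ is the sample at {\em stage} $j$. A region is
{\em created} at stage $j$ if it is empty for $\cS_j$ and $x_j\in D(F)$. It
stays empty until an object in conflict with it is inserted and {\em destroys}
it.

\subsection{The Two Graphs}

The conflict graph $G_j$ is the set of pairs $(F,x)$ such that $F$ is an empty
region of $\cS_j$ and $x$ conflicts with $F$. It is stored as one list of
regions for each $x\notin\cS_j$. Note that $G_j$ depends only on the set
$\cS_j$.

The influence graph has a node for every region that has been empty so far.
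Its root is the single empty region of stage 0, which conflicts with all
objects. A region created at stage $j$ becomes a son of some regions that were
empty at stage $j-1$. These parents are chosen so that an object in conflict
with the son is in conflict with at least one parent.

\subsection{Update Conditions}

As in~\cite{Dev}, we assume throughout that:
\begin{itemize}
\item one conflict test takes constant time;
\item given the $k$ regions that an insertion destroys, the new regions and
      their parents are found in $O(k+1)$ time;
\item every node has $O(1)$ sons.
\end{itemize}

\section{Analysis}

For $1\le M\le N\le n$, the {\em phase} $(M,N]$ consists of the stages
$M+1,\dots,N$. Let $W(M,N)$ be the number of pairs $(F,x)$ in conflict such
that $F$ is created, and $x$ is inserted, during this phase.

\begin{lemma}\label{count}
If $E|G_j|\le Cn$ for all $j$, then $E\,W(M,N)\le bCN\ln(N/M)$.
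\end{lemma}

\begin{proof}
A counted pair whose region is created at stage $j$ is a pair $(F,x)\in G_j$
with $x_j\in D(F)$ and $x\in\cS_N$; here $M<j<N$. Fix the set $\cS_j$, and
hence $G_j$. The orders inside and outside $\cS_j$ are still uniform and
independent. So a given pair of $G_j$ meets the two conditions with
probability
\[
  \frac{|D(F)|}{j}\cdot\frac{N-j}{n-j}\;\le\;\frac bj\cdot\frac Nn .
\]
Therefore
\[
  E\,W(M,N)\;\le\;\sum_{M<j<N}\frac bj\cdot\frac Nn\cdot Cn
  \;\le\; bCN\ln\frac NM .
\]
\end{proof}

\section{Accelerated Algorithms}

Suppose that we have a {\em direct routine} which computes the conflict graph
of a random sample, of any given size, from its empty regions in expected time
at most $Cn$, where $C\ge1$. Listing a pair takes at least one step, so
\begin{equation}\label{size}
  E|G_j|\le Cn\qquad\text{for all } j .
\end{equation}

\paragraph{The algorithm.}
Put $a_i=\log^{(i)}n$ and $h=\ls n$. The key values are
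$N_i=\lfloor n/a_i\rfloor$ for $0\le i<h$, and $N_h=n$. After inserting $x_1$,
the algorithm runs through the $h$ phases $(N_i,N_{i+1}]$.

A phase $(M,N]$ begins with a call to the direct routine for $G_M$. To insert
an object $x$ of the phase, we search the influence graph, starting from the
list of $x$ in $G_M$. From a visited node we go on to its unvisited sons that
were created after stage $M$ and conflict with $x$. The visited regions that
are still empty are destroyed, and the new regions are attached.

The search is correct. A node created after stage $M$ and in conflict with $x$
has a parent in conflict with $x$, and this parent was either empty at stage
$M$ or created later. By induction on the stage of creation, all such nodes
are visited. Every other region that $x$ destroys was empty at stage $M$, so
it is in the starting list.

\paragraph{The cost of a phase.}
By the update conditions, an insertion costs $O(1)$ plus $O(1)$ per visited
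node. This includes the update, since the destroyed regions are among those
visited. A visit of $F$ by $x$ is a pair of $G_M$ or a pair counted by
$W(M,N)$. By (\ref{size}) and Lemma~\ref{count}, the phase, including the
direct routine, takes expected time
\[
  O\bigl(Cn+CN\ln(N/M)\bigr).
\]
Now take $M=N_i$ and $N=N_{i+1}$. We have $M\ge n/(2a_i)$, because
$n/a_i\ge1$. We also have $N\le n$ and $Na_{i+1}\le n$, the latter even in the
last phase, because $a_h\le1$. Hence
\[
  N\ln(N/M)\;\le\;N\log(2a_i)\;=\;N+Na_{i+1}\;\le\;2n .
\]
Each of the $\ls n$ phases thus costs $O(Cn)$, and we have proved the
following.

\begin{theorem}\label{main}
If the conflict graph of a random sample can be computed from its empty
regions in expected time at most $Cn$, where $C\ge1$, then the accelerated
algorithm finds the empty regions of $\cS$ in expected time $O(Cn\ls n)$.
\end{theorem}

For constant $C$, this is Theorem~6 of~\cite{Dev} without its hypothesis on
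the number of empty regions.

\medskip\noindent{\bf Remark:}
That hypothesis is of use if the direct routine is only known to be fast at
the key values. It then supplies (\ref{size}) by the coin tossing argument
of~\cite{CS}, which we recall so that this variant is covered too. Assume that
random samples of size $r\ge1$ have at most $cr$ empty regions on average,
with $c\ge1$. Let $U$ be the set of regions defined by objects of $\cS_{j+1}$
and in conflict with exactly one object of $\cS_{j+1}$. Keep each object of
$\cS_{j+1}$ with probability $1/2$. Each region of $U$ is empty for the kept
set with probability at least $2^{-b-1}$, and the kept set is uniform given
its size. So $E|U|\le2^{b+1}c(j+1)$. The expected number of regions destroyed
at stage $j+1$ equals $E|U|/(j+1)$, by conditioning on $\cS_{j+1}$, and equals
$E|G_j|/(n-j)$, by conditioning on $\cS_j$. Thus $E|G_j|\le2^{b+1}cn$.

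\section{Applications}

For polygon triangulation, \cite{Dev} refers to Seidel~\cite{Sei}, and so do
we. The two other applications are instances of a single statement about
Vorono\"{\i} diagrams.

\subsection{Conflict Graphs for Vorono\"{\i} Diagrams}

Let the objects be pairwise disjoint points or line segments in the plane, in
general position, and let $\delta$ be the euclidean distance. The unbounded
cells of the Vorono\"{\i} diagram $\Vor(R)$ are closed by edges at infinity.
Each point of an edge is the center of a maximal open disk avoiding $R$; for a
center at infinity, the disk is a half-plane. The regions are the
Vorono\"{\i} edges, each defined by at most $b=4$ objects. An object conflicts
with an edge if it meets one of the disks centered on that edge.

We take two facts from the ordinary $O(n\log n)$
construction~\cite{BDSTY,KMM}.
\begin{enumerate}
\item[(a)] The empty regions of $R$ are the edges of $\Vor(R)$. The update
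conditions hold, and the updates maintain the diagram as a planar map.
\item[(b)] For $|R|\ge2$, the diagram is a connected plane graph with all
degrees 3, having one face for each object and one outer face. The edges in
conflict with an object $y\notin R$ form a connected subgraph.
\end{enumerate}
For $|R|=1$ the only edge is the circle at infinity.

\begin{lemma}\label{euler}
For Vorono\"{\i} diagrams, $E|G_j|\le12n$.
\end{lemma}

\begin{proof}
The cases $j\le1$ and $j=n$ are trivial. Otherwise, by Euler's formula,
$\Vor(\cS_j)$ has $3j-3$ edges and $\Vor(\cS_{j+1})$ has $3j$. So stage $j+1$
destroys fewer edges than it creates. It creates at most
$3j\cdot4/(j+1)<12$ on average, and it destroys $E|G_j|/(n-j)$ on average.
\end{proof}

Call two objects {\em neighbors} if their cells in the final diagram
$\Vor(\cS)$ share an edge. Given a nonempty sample $R$, let $L(x)$ be the list
of the edges of $\Vor(R)$ that conflict with $x$ if $x\notin R$, and that
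bound the cell of $x$ if $x\in R$.

\begin{lemma}\label{step}
If $x$ and $y$ are neighbors and $y\notin R$, then $L(x)$ and $L(y)$ have an
edge in common.
\end{lemma}

\begin{proof}
Start from an interior point of an edge shared by $x$ and $y$ in $\Vor(\cS)$,
and move slightly toward the nearest point of $y$. This gives a point $z$ with
$\delta(z,y)<\delta(z,x)<\delta(z,s)$ for every other object $s$. Let $B$ be
the largest open disk centered at $z$ that avoids $R$, and let $p\in R$ be an
object on its boundary. Then $B$ meets $y$. If $x\notin R$ then $B$ also meets
$x$, and if $x\in R$ then $p=x$.

Inflate $B$, keeping its point of contact with $p$ and its tangent there,
until it touches a second object of $R$ or becomes a half-plane. Since $p$ is
convex, the disk never meets $p$. The final disk contains $B$ and is centered
on an edge of the cell of $p$. This edge belongs to both lists.
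\end{proof}

Suppose now that we know a connected graph $T$ on $\cS$, of maximal degree
$d$, in which adjacent objects are neighbors. As in~\cite{Dev}, we compute
$G_j$ by a traversal. Let $R=\cS_j$. The lists of the objects of $R$ are read
from the diagram and have total length at most $6j$. Traverse $T$ from an
object of $R$. On stepping from $x$ to a new object $y\notin R$, scan $L(x)$
for an edge in conflict with $y$; Lemma~\ref{step} guarantees one. From this
edge, by (b), a search in the diagram collects $L(y)$ in $O(|L(y)|)$ time.

Each list is scanned at most $d$ times, so the total time is
$O(d(n+|G_j|))$. Its expectation is $O(dn)$ by Lemma~\ref{euler}, and
Theorem~\ref{main} applies with $C=O(d)$.

\begin{theorem}\label{voronoi}
Given a connected graph on $\cS$ of maximal degree $d$ in which adjacent
objects are neighbors, $\Vor(\cS)$ can be computed in $O(dn\ls n)$ expected
time.
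\end{theorem}

\subsection{Delaunay Triangulation from the Euclidean Minimum Spanning Tree}

Let $T$ be the euclidean minimum spanning tree of a set of points. If $xy$ is
an edge of $T$, the closed disk with diameter $xy$ contains no third point.
Indeed such a point would be at distance less than $|xy|$ from both $x$ and
$y$, and would give a shorter tree. So $x$ and $y$ are neighbors. Two edges of
$T$ with a common endpoint make an angle of at least $\pi/3$, so $d\le6$. By
Theorem~\ref{voronoi}, the Vorono\"{\i} diagram and its dual, the Delaunay
triangulation, are obtained from $T$ in $O(n\ls n)$ expected time.

\subsection{Skeleton of a Simple Polygon}

Let the objects be the sides of a simple polygon or, more generally, the edges
of a connected straight-line plane graph, given with their circular order
around each vertex. Segments with a common endpoint call for a tie-breaking
convention. We shorten every segment by an infinitesimal $\varepsilon$ at both
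ends, which breaks ties along angle bisectors. Any remaining degeneracy is
removed by a still smaller symbolic perturbation.

Let $T$ join two segments when they are consecutive around a vertex. This
graph is connected and has $d\le4$. Suppose that $x$ and $y$ are consecutive
around $v$. Take $z$ on the bisector of the wedge between them, at distance
$\varepsilon/2$ from $v$. On each segment leaving $v$, the point nearest to
$z$ is the new endpoint, and its distance to $z$ increases strictly with the
angle between the segment and $vz$. So $x$ and $y$ are equally close to $z$
and strictly closer than all other objects. They are therefore neighbors, and
a small enough perturbation keeps them so. By Theorem~\ref{voronoi}, the
skeleton, that is the Vorono\"{\i} diagram of the segments, is computed in
$O(n\ls n)$ expected time.

\section{Conclusion}

The direct routine of an accelerated algorithm serves twice. At the $\ls n$
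stages where it is called, it shortens the searches. At all other stages, the
fact that it could have been called bounds the conflict graph, and this bound
pays for both searches and updates. To apply the method to a new problem, it
is enough to check the update conditions and to exhibit such a routine.

\end{document}
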